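# FIXED AND PIXED POINTS OF SIGNED PERMUTATIONS; A PROOF BY DOUBLE COUNTING

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foata and Han calculated the generating function for the hyperoctahedral group $B_n$ by flag-descent number, flag-major index, number of negative letters and numbers of positive and negative fixed points. We derive their formula from a first-order differential equation. The equation comes from one telescoping sum, valid for both signs at once, and no derangements are needed. The companion formula for the length function and the pixed points also receives a short proof.

*Key words and phrases.* Hyperoctahedral group, flag-major index, length function, fixed points, pixed points, desarrangements.

## 1. Introduction

Gessel and Reutenauer [GeRe93] found the joint distribution of descents, major index and fixed points on the symmetric group $\mathfrak S_n$. Once the flag statistics had been introduced by Adin, Brenti and Roichman ([AR01], [ABR01]), Foata and Han [FoHa06] extended that result to the hyperoctahedral group, where a fixed point may be positive or negative. The purpose of this paper is to give a simpler proof of their theorem. We begin with the notations.

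An element of $B_n$ is a word $w=x_1x_2\cdots x_n$ of integers such that $|x_1||x_2|\cdots|x_n|$ is a permutation of $12\cdots n$. We write $\overline k$ for $-k$, and $\chi(A)$ for the truth value, $1$ or $0$, of a statement $A$. Let $\operatorname{neg}w$ be the number of negative letters of $w$ and put
$$
\operatorname{fix}^+w:=\#\{k:x_k=k\},\qquad \operatorname{fix}^-w:=\#\{k:x_k=\overline k\}.
$$
Denote by $\operatorname{des}w$ the number, and by $\operatorname{maj}w$ the sum, of the indices $k<n$ with $x_k>x_{k+1}$. The *flag-descent number* and the *flag-major index* are
$$
\operatorname{fdes}w:=2\operatorname{des}w+\chi(x_1<0),\qquad
\operatorname{fmaj}w:=2\operatorname{maj}w+\operatorname{neg}w .
$$
With $(a;q)_n:=\prod_{0\le i<n}(1-aq^i)$ for $0\le n\le\infty$, define $B_n(t,q,Y_0,Y_1,Z)$ by the identity
$$
\begin{aligned}
&\sum_{n\ge0}(1+t)B_n(t,q,Y_0,Y_1,Z)\frac{u^n}{(t^2;q^2)_{n+1}}\\
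&\quad=\sum_{s\ge0}t^s\Bigl(1-u\sum_{a=0}^sq^aZ^{\chi(a\text{ odd})}\Bigr)^{-1}
\frac{(u;q^2)_{\lfloor s/2\rfloor+1}}{(uY_0;q^2)_{\lfloor s/2\rfloor+1}}\,
\frac{(-uqY_1Z;q^2)_{\lfloor (s+1)/2\rfloor}}{(-uqZ;q^2)_{\lfloor (s+1)/2\rfloor}} .
\end{aligned}\tag{1.1}
$$
The main result of Foata and Han reads as follows.

**Theorem 1.1** ([FoHa06, Theorem 1.3]). *For every $n\ge0$,*
$$
B_n(t,q,Y_0,Y_1,Z)=\sum_{w\in B_n}t^{\operatorname{fdes}w}q^{\operatorname{fmaj}w}\,Y_0^{\operatorname{fix}^+w}Y_1^{\operatorname{fix}^-w}Z^{\operatorname{neg}w}.\tag{1.2}
$$

Theorem 1.1 is proved in Sections 2 and 3, without quoting any earlier result.

The original proof decomposes a *weighted signed permutation* into a weighted signed derangement, a nonincreasing word of even letters and a decreasing word of odd letters. The inverse construction is explained there on an example. The decomposition is then applied twice, to a sum over five-term sequences, and two bijections from [FoHa05] finish the calculation.

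Removing fixed points is also the method of Wachs [Wa89] and of Chen and Xu [ChXu06] for the $q$-derangement numbers. For colored permutations see [CGH08], [FaZe08] and [Ze26]. Related identities have been obtained from colored quasi-symmetric functions [Mo20] and from a sign-reversing involution [Ji26].

The works closest to ours are those of Eriksen, Freij and Wästlund [EFW09] and of Steinhardt [St09], on derangements that are monotone in prescribed blocks. Steinhardt locates the fixed points of a descending block and of an ascending block, builds a bijection for each kind, and then clears the blocks of their fixed points by induction. His lemmas would also yield our Proposition 2.2, so we claim no novelty for that identity, nor for the operation of inserting a fixed point.

What we believe to be new is the way the insertion is used. We do not determine *where* a fixed point can be inserted, but only *in how many places*. A telescoping sum shows that, in a block of sign $\varepsilon=\pm1$ with $f$ fixed points, this number is
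$$
1+\varepsilon f .
$$
Hence, if $y$ marks the fixed points of the block, the generating function satisfies $F'=F+\varepsilon yF'$. This equation replaces the decomposition, the separate treatment of the two signs and the passage through derangements. (A derivative in a fixed-point variable also occurs in [EFW09, §5], where it shows that a certain alternating sum is constant.)

The second theorem of [FoHa06] concerns the *length function*
$$
\ell(w):=\operatorname{inv}w+\sum_{x_k<0}|x_k|,\qquad \operatorname{inv}w:=\#\{i<j:x_i>x_j\}.
$$
A word with distinct letters is a *desarrangement* [De84] when its longest decreasing left factor has even length; the empty word is one. Write $w=vr$, where $r$ is the longest right factor of $w$ that is a desarrangement. The positive and negative letters of $v$ are the *pixed points* of $w$, and their numbers are denoted by $\operatorname{pix}^+w$ and $\operatorname{pix}^-w$. Define ${}^\ell\!B_n(q,Y_0,Y_1,Z)$ by
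$$
\sum_{n\ge0}\frac{u^n\;{}^\ell\!B_n(q,Y_0,Y_1,Z)}{(-Zq;q)_n(q;q)_n}
=\Bigl(1-\frac u{1-q}\Bigr)^{-1}(u;q)_\infty
\sum_{n\ge0}\frac{(-qY_0^{-1}Y_1Z;q)_n(uY_0)^n}{(-Zq;q)_n(q;q)_n}.\tag{1.3}
$$

**Theorem 1.2** ([FoHa06, Theorem 1.2]). *For every $n\ge0$,*
$$
{}^\ell\!B_n(q,Y_0,Y_1,Z)=\sum_{w\in B_n}q^{\ell(w)}\,Y_0^{\operatorname{pix}^+w}Y_1^{\operatorname{pix}^-w}Z^{\operatorname{neg}w}.\tag{1.4}
$$

Theorem 1.2 is proved in Section 4, independently of Theorem 1.1. Unlike the original proof, ours does not need the distribution of the inversions on desarrangements or that of the major index on derangements. Section 5 lists some specializations, among them the remaining theorem of [FoHa06].

## 2. Weighted signed permutations

Fix an integer $s\ge0$ and put $\varepsilon_a:=(-1)^a$ for $0\le a\le s$. As in [FoHa06], a *weighted signed permutation* of order $n$ is a two-row matrix
$$
\binom cw=\binom{c_1\,c_2\cdots c_n}{x_1\,x_2\cdots x_n},\qquad c_k\in\{0,1,\dots,s\},\quad w\in B_n,
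$$
subject to two conditions:

(*w1*) $x_k$ has the sign of $\varepsilon_{c_k}$ for every $k$;

(*w2*) the columns are sorted: the top row is nonincreasing, and columns with the same top entry have increasing bottom entries.

Let $\mathrm{WSP}(s)$ be the set of these matrices, of all orders $n\ge0$. Call the $k$-th column *fixed* if $|x_k|=k$, and let $f_a$ be the number of fixed columns with top entry $a$. Give a column with top entry $a$ the weight $y_a$ if it is fixed, and the weight $z_a$ otherwise. The weight $\operatorname{wt}$ of a matrix is the product of the weights of its columns. We shall calculate the formal power series
$$
F(y,z):=\sum_{\binom cw\in\mathrm{WSP}(s)}\operatorname{wt}\binom cw .
$$

Take a matrix in $\mathrm{WSP}(s)$ and a letter $a\in\{0,\dots,s\}$, and write $\varepsilon:=\varepsilon_a$. Let $i$ (resp. $j$) be the number of top entries greater than $a$ (resp. at least equal to $a$). The columns with top entry $a$ thus occupy the positions $i+1,\dots,j$. Put
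$$
\xi_i:=-\infty,\qquad \xi_k:=x_k\ \ (i<k\le j),\qquad \xi_{j+1}:=+\infty,\qquad h_g:=\varepsilon\bigl(g+\tfrac12\bigr).
$$
An integer $g$ is called an *$a$-slot* if $i\le g\le j$ and $\xi_g<h_g<\xi_{g+1}$. This says exactly that the column $\binom a{h_g}$ can be placed after the first $g$ columns without violating (*w2*).

**Proposition 2.1.** *The number of $a$-slots is $1+\varepsilon_af_a$.*

*Proof.* Since $\xi_g<\xi_{g+1}$ and $h_g$ is not an integer, the number of $a$-slots is
$$
\sum_{g=i}^{j}\bigl(\chi(\xi_{g+1}>h_g)-\chi(\xi_g>h_g)\bigr)
=1+\sum_{k=i+1}^{j}\bigl(\chi(x_k>h_{k-1})-\chi(x_k>h_k)\bigr).
$$
The only integer between $h_{k-1}$ and $h_k=h_{k-1}+\varepsilon$ is $\varepsilon k$. So the $k$-th term on the right equals $\varepsilon\,\chi(x_k=\varepsilon k)$. ∎

**Proposition 2.2.** *We have*
$$
F(y,z)=\frac1{1-z_0-\cdots-z_s}\prod_{a=0}^s\Bigl(\frac{1-\varepsilon_az_a}{1-\varepsilon_ay_a}\Bigr)^{\varepsilon_a}.\tag{2.1}
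$$

*Proof.* Let $g$ be an $a$-slot of a matrix of order $n$. Insert the column $\binom a{h_g}$ at the "position" $g+\frac12$. Then renumber both the positions and the absolute values of the bottom entries by the increasing bijection
$$
\{1,\dots,n\}\cup\{g+\tfrac12\}\longrightarrow\{1,\dots,n+1\}.
$$
Signs and relative order are preserved, so the result is in $\mathrm{WSP}(s)$. Because positions and absolute values are renumbered by the same map, the new column is fixed and every old column keeps its weight. Erasing a fixed column and renumbering undoes the operation.

Matrices with a marked $a$-slot therefore correspond to matrices with a marked fixed column of top entry $a$, the weight being multiplied by $y_a$. By Proposition 2.1,
$$
\frac{\partial F}{\partial y_a}=\sum_{\mathrm{WSP}(s)} f_a\,\frac{\operatorname{wt}}{y_a}
=\sum_{\mathrm{WSP}(s)}(1+\varepsilon_af_a)\operatorname{wt}
=F+\varepsilon_ay_a\frac{\partial F}{\partial y_a}.\tag{2.2}
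$$
This means that the derivative of $(1-\varepsilon_ay_a)^{\varepsilon_a}F$ with respect to $y_a$ is zero. Hence $F(y,z)\prod_a(1-\varepsilon_ay_a)^{\varepsilon_a}$ is independent of $y_0,\dots,y_s$, and may be evaluated at $y=z$.

To form a matrix of order $n$, choose freely for each $p=1,\dots,n$ the entry $a$ standing above $\pm p$. Then (*w1*) determines the signs and (*w2*) the order of the columns. Thus $F(z,z)=\sum_{n\ge0}(z_0+\cdots+z_s)^n$, and (2.1) follows. ∎

For example, the matrix
$$
\begin{pmatrix}3&3&2&2&2&1&1\\ \overline7&\overline2&1&4&6&\overline5&\overline3\end{pmatrix}
$$
has weight $y_2y_3z_1^2z_2^2z_3$, so that $f_3=f_2=1$ and $f_1=0$. It has no $3$-slot, two $2$-slots ($g=3,4$) and one $1$-slot ($g=5$). Insertion in the last of these gives
$$
\begin{pmatrix}3&3&2&2&2&\mathbf 1&1&1\\ \overline8&\overline2&1&4&7&\overline{\mathbf 6}&\overline5&\overline3\end{pmatrix}.
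$$

## 3. Proof of Theorem 1.1

It remains to sum over the top rows. This is MacMahon's classical device, in the signed form of [FoHa05, §4]; we include a direct proof. Write $\operatorname{tot}c:=c_1+\cdots+c_n$.

**Proposition 3.1.** *For every $w\in B_n$,*
$$
\sum_{s\ge0}t^s\sum_{c\,:\,\binom cw\in\mathrm{WSP}(s)}q^{\operatorname{tot}c}
=\frac{(1+t)\,t^{\operatorname{fdes}w}q^{\operatorname{fmaj}w}}{(t^2;q^2)_{n+1}}.\tag{3.1}
$$

*Proof.* Put $c_0:=s$, $c_{n+1}:=0$, $x_{n+1}:=n+1$ and $\nu_k:=\chi(x_k<0)$. Encode $(s,c)$ by the nonnegative differences $\delta_k:=c_k-c_{k+1}$ $(0\le k\le n)$, so that $s=\sum\delta_k$ and $\operatorname{tot}c=\sum k\delta_k$.

There is no further condition on $\delta_0$. For $k\ge1$, conditions (*w1*) and (*w2*) require that $\delta_k\equiv\nu_k-\nu_{k+1}\pmod 2$, and that $\delta_k>0$ if $x_k>x_{k+1}$. So $\delta_k$ runs over $m_k,m_k+2,m_k+4,\dots$, where
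$$
m_k:=2\chi(x_k>x_{k+1})+\nu_k-\nu_{k+1}.
$$
(Indeed, $m_k=1$ when $x_k$ and $x_{k+1}$ have opposite signs; otherwise $m_k$ is $2$ at a descent and $0$ at a rise.) The left-hand side of (3.1) is therefore
$$
\frac1{1-t}\prod_{k=1}^n\frac{(tq^k)^{m_k}}{1-t^2q^{2k}} .
$$
Finally, $\sum m_k=2\operatorname{des}w+\nu_1=\operatorname{fdes}w$ and $\sum km_k=2\operatorname{maj}w+\sum\nu_k=\operatorname{fmaj}w$. ∎

Now substitute in (2.1)
$$
z_a=uq^a,\quad y_a=uq^aY_0\quad(a\text{ even});\qquad
z_a=uq^aZ,\quad y_a=uq^aY_1Z\quad(a\text{ odd}).
$$
The right-hand side of (2.1) becomes the coefficient of $t^s$ on the right of (1.1). By (*w1*), the weight of a matrix of order $n$ becomes
$$
u^nq^{\operatorname{tot}c}\,Y_0^{\operatorname{fix}^+w}Y_1^{\operatorname{fix}^-w}Z^{\operatorname{neg}w}.
$$
Multiply by $t^s$, sum over $s$, and apply (3.1) to each $w$. This shows that the polynomials on the right of (1.2) satisfy (1.1), which proves Theorem 1.1. ∎

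## 4. Proof of Theorem 1.2

We first check that *$w$ has exactly one factorization $w=vr$ with $v$ increasing and $r$ a desarrangement, and that it is the factorization used in Section 1.* For $n\ge1$, let $x_1\cdots x_p$ be the longest increasing left factor of $w$. A right factor starting before $x_p$ begins with a rise, so it is not a desarrangement. The longest decreasing left factors of $x_p\cdots x_n$ and of $x_{p+1}\cdots x_n$ have lengths differing by one, so exactly one of these two words is a desarrangement. This proves the assertion.

Next we use the standard parabolic decomposition of $B_n$. Fix $m\le n$ and cut an arbitrary $w\in B_n$ as $w=vr$, with $v$ of length $m$. Then $w$ is encoded by three independent data:

(a) the set $S$ of the letters of $r$;

(b) the element $v'\in B_m$ obtained from $v$ by renumbering the absolute values increasingly and keeping the signs;

(c) the permutation $\sigma\in\mathfrak S_{n-m}$ having the same relative order as $r$.

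The sum of two letters is negative exactly when the one of larger absolute value is negative. This gives the well-known expression
$$
\ell(w)=\operatorname{neg}w+\sum_{i<j}\bigl(\chi(x_i>x_j)+\chi(-x_i>x_j)\bigr).
$$
The term indexed by $(i,j)$ depends only on $|x_i|$ and $x_j$, so the total contribution of the pairs with $i\le m<j$ is determined by $S$. The pairs inside $r$ contribute $\operatorname{inv}\sigma$, plus the number of pairs in $S$ with negative sum. Hence
$$
q^{\ell(w)}Z^{\operatorname{neg}w}=\gamma(S)\cdot q^{\ell(v')}Z^{\operatorname{neg}v'}\cdot q^{\operatorname{inv}\sigma},\tag{4.1}
$$
where the monomial $\gamma(S)$ depends only on $n$ and $S$.

For $m=n-1$ we have $\gamma(\{j\})=q^{n-j}$ and $\gamma(\{\overline j\})=Zq^{n+j-1}$, and these monomials add up to $(1+Zq^n)(1-q^n)/(1-q)$. Putting $N_n:=(-Zq;q)_n(q;q)_n$, we obtain by induction the classical formula
$$
\sum_{w\in B_n}q^{\ell(w)}Z^{\operatorname{neg}w}=\frac{N_n}{(1-q)^n}.\tag{4.2}
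$$
For $Z=0$ it enumerates $\mathfrak S_n$ by inversions. Summing (4.1) over all $w$, for arbitrary $m$, then gives
$$
\sum_S\gamma(S)=\frac{N_n}{N_m\,(q;q)_{n-m}}.
$$

An increasing element of $B_m$ is determined by the absolute values of its negative letters, and its length is their sum. Give its positive letters the weight $Y_0$ and its negative letters the weight $Y_1Z$. The generating polynomial for these elements by length is then
$$
I_m:=\prod_{k=1}^m(Y_0+q^kY_1Z)=Y_0^m(-qY_0^{-1}Y_1Z;q)_m .
$$

Let $K_n(q)$ be the generating polynomial for the desarrangements in $\mathfrak S_n$ by inversions, and let $G_n$ be the right-hand side of (1.4). By the unique factorization, $G_n$ is obtained from (4.1) by summing over all $m$, all $S$, all increasing $v'$ and all desarrangements $\sigma$. Therefore
$$
\sum_{n\ge0}\frac{G_nu^n}{N_n}=\Bigl(\sum_{m\ge0}\frac{I_mu^m}{N_m}\Bigr)\Bigl(\sum_{n\ge0}\frac{K_n(q)u^n}{(q;q)_n}\Bigr).\tag{4.3}
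$$
The last factor does not involve $Y_0$ or $Y_1$, so we can find it by setting $Y_0=Y_1=1$. The left-hand side is then $(1-u/(1-q))^{-1}$, by (4.2). The first factor is $\sum u^m/(q;q)_m=1/(u;q)_\infty$, by Euler's identity [GaRa90, chap. 1]. So the last factor is $(1-u/(1-q))^{-1}(u;q)_\infty$, and (4.3) is identity (1.3). ∎

## 5. Specializations

Multiply (1.1) by $1-t$ and set $t=1$. On the right this amounts to letting $s\to\infty$ in formal power series in $q$. We get identity (1.8) of [FoHa06]:
$$
\sum_{n\ge0}\frac{u^n}{(q^2;q^2)_n}B_n(1,q,Y_0,Y_1,Z)
=\Bigl(1-u\frac{1+qZ}{1-q^2}\Bigr)^{-1}
\frac{(u;q^2)_\infty}{(uY_0;q^2)_\infty}\frac{(-uqY_1Z;q^2)_\infty}{(-uqZ;q^2)_\infty}.\tag{5.1}
$$

By Euler's identity, $1/((1-q)u;q)_\infty$ tends coefficientwise to $e^u$ as $q\to1$. Replace $u$ by $(1-q^2)u$ in (5.1) and by $(1-q)(1+Z)u$ in (1.3), and let $q\to1$. Both right-hand sides tend to
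$$
\bigl(1-u(1+Z)\bigr)^{-1}\,\frac{\exp(u(Y_0+Y_1Z))}{\exp(u(1+Z))}.
$$
This series is thus the exponential generating function for the groups $B_n$ by $(\operatorname{fix}^+,\operatorname{fix}^-,\operatorname{neg})$, and also by $(\operatorname{pix}^+,\operatorname{pix}^-,\operatorname{neg})$. That is Theorem 1.1 of [FoHa06].

When $Z=0$, the coefficients of $t^{2r}$ and $t^{2r+1}$ on the right of (1.1) coincide. Dividing by $1+t$ and replacing $(t^2,q^2)$ by $(t,q)$ gives the formula of Gessel and Reutenauer [GeRe93, Theorem 8.4], written here for "des" in place of "$1+\mathrm{des}$":
$$
\sum_{n\ge0}\frac{u^n}{(t;q)_{n+1}}\sum_{\sigma\in\mathfrak S_n}t^{\operatorname{des}\sigma}q^{\operatorname{maj}\sigma}Y_0^{\operatorname{fix}^+\sigma}
=\sum_{r\ge0}t^r\Bigl(1-u\sum_{a=0}^rq^a\Bigr)^{-1}\frac{(u;q)_{r+1}}{(uY_0;q)_{r+1}}.
$$

Finally, Section 2 never uses the fact that the signs $\varepsilon_a$ alternate, so (2.1) holds for any choice of signs. The permutation $|x_1|\cdots|x_n|$ ascends in the blocks of sign $+1$ and descends in the blocks of sign $-1$. With $y=0$, identity (2.1) is then Steinhardt's generating function [St09, Theorem 3.1], which he also proved by means of necklaces [St10]. The case where all the signs are negative is due to Han and Xin [HaXi07], and was proved combinatorially in [EFW09].
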